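\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Deformed quantum Toda and spin $q$-Whittaker eigenrelations]
{Short proofs of the deformed quantum Toda\\ and spin $q$-Whittaker eigenrelations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mucciconi and Petrov showed that their spin Whittaker functions are
eigenfunctions of a long range deformation of the quantum Toda Hamiltonian.
We prove this directly from the integral defining the functions. After a
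conjugation, the Hamiltonian becomes a sum of nearest neighbor terms, and the
theorem follows from one quadratic identity and one integration by parts
against the beta density. No scaling limit, Lax matrix, or Yang--Baxter
equation is used.

We also give a short induction for the other eigenrelations of the same
authors, those of the spin $q$-Whittaker polynomials under two $q$-difference
operators. Its only outside input is the symmetry of the polynomials of
Borodin and Wheeler.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The $\mathfrak{gl}_N$ Whittaker functions are eigenfunctions of the quantum
Toda Hamiltonian, and the $q$-Whittaker polynomials are eigenfunctions of the
$t=0$ Macdonald operators. Building on the work of Borodin and Wheeler
\cite{BW}, Mucciconi and Petrov \cite{MP} added a spin parameter to both
statements. Their proofs pass through integrable vertex models and the spin
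Hall--Littlewood functions.

The purpose of this paper is to obtain both statements directly from the
branching rules, by induction on the number of variables. Our main goal is
the deformed quantum Toda eigenrelation \cite[Theorem 9.3]{MP}, which we
prove using calculus alone. We also reprove the $q$-difference eigenrelations
\cite[Theorems 3.9 and 3.10]{MP}. The theorems are due to Mucciconi and
Petrov, and our contribution is the two proofs. We describe each of them
below, together with the closest earlier work.

\subsection{Difference operators for spin $q$-Whittaker polynomials}

The spin $q$-Whittaker polynomials $\mathbb F_\lambda(x_1,\dots,x_N)$ satisfy
(Theorem \ref{thm:q})
\begin{equation*}
 \mathfrak D_1\mathbb F_\lambda=q^{\lambda_N}\mathbb F_\lambda,
 \qquad
 \overline{\mathfrak D}_1\mathbb F_\lambda=q^{-\lambda_1}\mathbb F_\lambda,
\end{equation*}
where
\begin{equation}\label{eq:D}
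 \mathfrak D_1\coloneqq\sum_{i=1}^N\prod_{j\ne i}
 \frac{1+sx_i}{1-x_i/x_j}\,T_{q,x_i},
 \qquad
 \overline{\mathfrak D}_1\coloneqq\sum_{i=1}^N\prod_{j\ne i}
 \frac{1+s/x_i}{1-x_j/x_i}\,T_{q^{-1},x_i}.
\end{equation}
A special case of the second relation goes back to \cite{BMP}, and
inhomogeneous versions of both are in \cite{Muc}. The method of
\cite{BMP,MP} is to find eigenoperators for the spin Hall--Littlewood
functions, to transfer them through a dual Cauchy identity by a contour
integral computation, and to extract coefficients by orthogonality.

We use instead that $\mathbb F_\lambda$, suitably normalized, depends on
$\lambda_N$ through a convolution with a sequence obeying a two-term
recurrence. By induction, this recurrence shows that a symmetric combination
of the errors in the eigenrelation equals $s+x_N^{-1}$ times another
symmetric function. Both must then vanish.

\subsection{Spin Whittaker functions and deformed quantum Toda}

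Fix $S>0$ and consider the operators
\begin{equation}\label{eq:H}
 \mathscr H_1\coloneqq\sum_{i=1}^N\partial_{u_i},
 \qquad
 \mathscr H_2\coloneqq-\frac12\sum_{i=1}^N\partial_{u_i}^2
 +\sum_{1\le i<j\le N}S^{-2(j-i)}e^{u_j-u_i}
 (S-\partial_{u_i})(S+\partial_{u_j}).
\end{equation}
The main result (Theorem \ref{thm:Toda}) states that for $|X_i|<S$ the spin
Whittaker function $\mathfrak f_{X_1,\dots,X_N}(L)$, written in the variables
\begin{equation}\label{eq:additive}
 L_i=S^{N+1-2i}e^{u_i},
\end{equation}
is an eigenfunction of $\mathscr H_1$ and $\mathscr H_2$ with eigenvalues
$-\sum_iX_i$ and $-\frac12\sum_iX_i^2$.

The proof in \cite{MP} derives a Pieri rule from Yang--Baxter equations. It
then shows by uniform $q$-Pochhammer estimates that $\mathbb F_\lambda$
converges to $\mathfrak f$ as $q\to1$, and expands the Pieri operator to
second order with the help of six summation identities. More recently,
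Vasilev \cite{Vas} used Lax matrices to include $\mathscr H_2$ in a commuting
family.

Closest to our argument is the earlier work of Belitsky, Derkachov, and
Manashov \cite{BDM} on an open $\mathfrak{sl}_2$ spin chain. Up to a
conjugation, $\mathscr H_2$ is an integral of motion of that chain
(Remark \ref{rmk:chain}). They build eigenfunctions recursively from the
factors of the $R$-matrix, which are Euler beta integrals, by moving these
factors through a product of operator-valued $2\times2$ Lax matrices. The
idea of averaging neighboring coordinates with beta weights belongs to that
line of work, see also \cite{Der}. Likewise, induction by an intertwining
relation is the usual approach to Givental's integral in the undeformed case
\cite{Giv,GKLO}.

Our simplification is in the proof of the intertwining relation. We write the
Hamiltonian in terms of the derivatives $\partial_{L_1}+\dots+\partial_{L_k}$,
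which turns the double sum in \eqref{eq:H} into a single sum with one term
for each gap $L_k-L_{k+1}$. The branching rule also has one integration
variable in each gap. A scalar identity of degree two (Lemma \ref{lem:local})
then splits each term into a term of the Hamiltonian of the previous level, a
telescoping term, and a total derivative. This identity replaces the Lax
matrices and their exchange relations. Unlike them, it says nothing about the
higher Hamiltonians, which the theorem does not involve.

\subsection{Outline}

Sections \ref{sec:sqW} and \ref{sec:difference} treat the polynomials.
Sections \ref{sec:sW} and \ref{sec:Toda} prove the deformed quantum Toda
eigenrelation. They are independent of Sections \ref{sec:sqW} and
\ref{sec:difference}, and they rely on no cited result.

\subsection{Notation}

We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ for $0\le n\le\infty$. The
operator $T_{q,x_i}$ replaces $x_i$ by $qx_i$, and $\mathrm B$ is Euler's beta
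function. We take $0<|q|<1$ and $|s|<1$. This is no restriction in
Theorem \ref{thm:q}, since both sides there are rational in $q$ and $s$.

\section{\texorpdfstring{Spin $q$-Whittaker polynomials}{Spin q-Whittaker polynomials}}
\label{sec:sqW}

\subsection{Branching rule}

A \emph{signature} with $N$ parts is a sequence of integers
$\lambda=(\lambda_1\ge\dots\ge\lambda_N)$, and $|\lambda|$ is their sum. If
$\mu$ has $N-1$ parts, then $\mu\prec\lambda$ means that
$\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i<N$. We allow negative parts, in
which case the functions below are Laurent polynomials.

\begin{definition}[\cite{MP}]
For $\mu\prec\lambda$ put
\begin{equation}\label{eq:skew}
 \mathbb F_{\lambda/\mu}(x)\coloneqq x^{|\lambda|-|\mu|}\prod_{i=1}^{N-1}
 \frac{(-s/x;q)_{\lambda_i-\mu_i}}{(q;q)_{\lambda_i-\mu_i}}\,
 \frac{(-sx;q)_{\mu_i-\lambda_{i+1}}}{(q;q)_{\mu_i-\lambda_{i+1}}}\,
 \frac{(q;q)_{\lambda_i-\lambda_{i+1}}}{(s^2;q)_{\lambda_i-\lambda_{i+1}}}.
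\end{equation}
The \emph{spin $q$-Whittaker polynomials} are given by
$\mathbb F_\varnothing=1$ and
\begin{equation}\label{eq:branch}
 \mathbb F_\lambda(x_1,\dots,x_N)\coloneqq\sum_{\mu\prec\lambda}
 \mathbb F_\mu(x_1,\dots,x_{N-1})\,\mathbb F_{\lambda/\mu}(x_N).
\end{equation}
\end{definition}

Let $\lambda^{\mathrm{rev}}=(-\lambda_N,\dots,-\lambda_1)$. Reversing both
$\lambda$ and $\mu$ exchanges the differences $\lambda_i-\mu_i$ with the
differences $\mu_i-\lambda_{i+1}$ and changes the sign of $|\lambda|-|\mu|$.
In \eqref{eq:skew} this amounts to inverting $x$. Hence, as observed in
\cite{Muc},
\begin{equation}\label{eq:rev}
 \mathbb F_{\lambda^{\mathrm{rev}}}(x_1,\dots,x_N)
 =\mathbb F_\lambda(x_1^{-1},\dots,x_N^{-1}).
\end{equation}

\subsection{Symmetry}

We use the following theorem of Borodin and Wheeler (see the list of results
in \cite[Section 1.1]{BW}). \emph{If $\lambda_N\ge0$, then
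\begin{equation*}
 \mathbb F^{BW}_\lambda(x_1,\dots,x_N)\coloneqq
 \sum_{\varnothing=\lambda^0\prec\lambda^1\prec\dots\prec\lambda^N=\lambda}\
 \prod_{k=1}^N\mathbb F_{\lambda^k/\lambda^{k-1}}(x_k)\,
 \frac{(-s/x_k;q)_{\lambda^k_k}}{(s^2;q)_{\lambda^k_k}}
\end{equation*}
is symmetric in $x_1,\dots,x_N$.} Here $\lambda^k$ has $k$ parts.

\begin{proposition}\label{prop:sym}
For every signature $\lambda$, the function $\mathbb F_\lambda$ is symmetric.
\end{proposition}

\begin{proof}
Let $\lambda+K$ be obtained by adding a large integer $K$ to all parts of
$\lambda$. The chains ending at $\lambda+K$ are the shifts by $K$ of the
finitely many chains ending at $\lambda$, and the shift multiplies
\eqref{eq:skew} by $x^K$. Therefore
\begin{equation*}
 \lim_{K\to\infty}(x_1\cdots x_N)^{-K}\,\mathbb F^{BW}_{\lambda+K}
 =\mathbb F_\lambda\prod_{k=1}^N\frac{(-s/x_k;q)_\infty}{(s^2;q)_\infty}.
\end{equation*}
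The left-hand side is symmetric, and the product on the right is symmetric
and generically nonzero.
\end{proof}

\section{Difference operators}\label{sec:difference}

\subsection{Removing one variable}

Set $w_i=s+x_i^{-1}$, so that $(1+sx_i)/(1-x_i/x_j)=w_i/(w_i-w_j)$. Along with
$\mathfrak D_1$ we consider an auxiliary operator $\mathfrak R$:
\begin{equation*}
 \mathfrak D_1=\sum_{i=1}^N\prod_{j\ne i}\frac{w_i}{w_i-w_j}\,T_{q,x_i},
 \qquad
 \mathfrak R\coloneqq\sum_{i=1}^N\frac1{w_i}
 \prod_{j\ne i}\frac{w_i}{w_i-w_j}\,T_{q,x_i}.
\end{equation*}
Both commute with permutations of the variables, so they preserve symmetric
rational functions. For $N\ge2$, let $\mathfrak D_1'$ be the operator
$\mathfrak D_1$ in the variables $x_1,\dots,x_{N-1}$. Multiplying the $i$-th
summand of $\mathfrak D_1$ by $(w_i-w_N)/w_i$ removes the factor with $j=N$
when $i<N$, and gives zero when $i=N$. Thus
\begin{equation}\label{eq:remove}
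 \mathfrak D_1'=\mathfrak D_1-w_N\mathfrak R.
\end{equation}

\subsection{Eigenrelations}

\begin{theorem}[{\cite[Theorems 3.9 and 3.10]{MP}}]\label{thm:q}
Every signature $\lambda$ with $N\ge1$ parts satisfies
$\mathfrak D_1\mathbb F_\lambda=q^{\lambda_N}\mathbb F_\lambda$ and
$\overline{\mathfrak D}_1\mathbb F_\lambda=q^{-\lambda_1}\mathbb F_\lambda$.
\end{theorem}

\begin{proof}
Inverting all variables exchanges the two operators \eqref{eq:D}. By
\eqref{eq:rev}, it is enough to prove the first relation. We use induction on
$N$. For $N=1$ the relation reads
$T_{q,x_1}x_1^{\lambda_1}=q^{\lambda_1}x_1^{\lambda_1}$.

Let $N\ge2$. Fix $\lambda_1,\dots,\lambda_{N-1}$ and let the last part vary.
For $\ell\le\lambda_{N-1}$ and $n\ge0$ put
\begin{equation*}
 Z_\ell\coloneqq
 \frac{(s^2;q)_{\lambda_{N-1}-\ell}}{(q;q)_{\lambda_{N-1}-\ell}}\,
 \mathbb F_{(\lambda_1,\dots,\lambda_{N-1},\ell)},
 \qquad
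 \beta_n\coloneqq x_N^{-n}\,\frac{(-sx_N;q)_n}{(q;q)_n},
\end{equation*}
and let $Z_\ell$ and $\beta_n$ be zero for all other integer indices. The
$Z_\ell$ are symmetric by Proposition \ref{prop:sym}. Grouping the terms of
\eqref{eq:branch} by $m=\mu_{N-1}$, we get from \eqref{eq:skew} the finite sum
\begin{equation*}
 Z_\ell=\sum_{m\le\lambda_{N-1}}\beta_{m-\ell}\,C_m,\qquad\ell\in\mathbb Z.
\end{equation*}
Here $C_m$ does not depend on $\ell$. It is a linear combination of the
$\mathbb F_\mu(x_1,\dots,x_{N-1})$ with $\mu_{N-1}=m$, whose coefficients are
functions of $x_N$ alone. By the induction hypothesis,
\begin{equation*}
 \Delta_\ell'\coloneqq(q^{-\ell}\mathfrak D_1'-1)Z_\ell
 =\sum_{m\le\lambda_{N-1}}(q^{m-\ell}-1)\beta_{m-\ell}\,C_m.
\end{equation*}
For all $n\in\mathbb Z$ we have
$(1-q^n)\beta_n=(x_N^{-1}+sq^{n-1})\beta_{n-1}$, that is,
\begin{equation*}
 (q^n-1)\beta_n+s(q^{n-1}-1)\beta_{n-1}=-w_N\beta_{n-1}.
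\end{equation*}
Taking $n=m-\ell$ and summing against $C_m$ gives
$\Delta_\ell'+s\Delta_{\ell+1}'=-w_NZ_{\ell+1}$. Now let
$\Delta_\ell\coloneqq(q^{-\ell}\mathfrak D_1-1)Z_\ell$. By \eqref{eq:remove},
\begin{equation*}
 \Delta_\ell+s\Delta_{\ell+1}
 =w_N\bigl[q^{-\ell}\mathfrak RZ_\ell+sq^{-\ell-1}\mathfrak RZ_{\ell+1}
 -Z_{\ell+1}\bigr].
\end{equation*}
The left-hand side and the bracket are both symmetric. Exchanging $x_1$ and
$x_N$ shows that $w_N-w_1$ times the bracket is zero, so the bracket is zero.
Hence $\Delta_\ell=-s\Delta_{\ell+1}$ for all $\ell$. Since $\Delta_\ell=0$
for $\ell>\lambda_{N-1}$, all the $\Delta_\ell$ vanish, as required.
\end{proof}

\section{Spin Whittaker functions as beta averages}\label{sec:sW}

\subsection{Branching rule}

For $|X|<S$ and $0<y<v<z$ put
\begin{equation*}
 \mathcal A_{S,X}(y,v,z)\coloneqq\frac1{\mathrm B(S+X,S-X)}
 \Bigl(1-\frac vz\Bigr)^{S-X-1}\Bigl(1-\frac yv\Bigr)^{S+X-1}
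 \Bigl(1-\frac yz\Bigr)^{1-2S}.
\end{equation*}

\begin{definition}[\cite{MP}]
Let $|X_i|<S$ and $L_1>\dots>L_N\ge1$. The \emph{spin Whittaker functions} are
given by $\mathfrak f_{X_1}(L_1)=L_1^{-X_1}$ and
\begin{equation}\label{eq:sW}
 \mathfrak f_{X_1,\dots,X_N}(L)\coloneqq
 \int\mathfrak f_{X_1,\dots,X_{N-1}}(M)
 \Bigl(\frac{M_1\cdots M_{N-1}}{L_1\cdots L_N}\Bigr)^{X_N}
 \prod_{k=1}^{N-1}\mathcal A_{S,X_N}(L_{k+1},M_k,L_k)\,\frac{dM_k}{M_k},
\end{equation}
where $M_k$ runs over $(L_{k+1},L_k)$. They are extended to
$L_1\ge\dots\ge L_N\ge1$ by continuity.
\end{definition}

\subsection{Averaging operator}

We first move the integral to a fixed domain, which removes all difficulties
with differentiation. Let $N\ge2$, let $t_1,\dots,t_{N-1}$ be independent
random variables with the beta density
\begin{equation*}
 p_X(t)\coloneqq\frac{t^{S+X-1}(1-t)^{S-X-1}}{\mathrm B(S+X,S-X)},
 \qquad 0<t<1,
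\end{equation*}
and for a smooth function $g$ on $\mathbb R_{>0}^{N-1}$ define
\begin{equation}\label{eq:Lambda}
 (\Lambda_Xg)(L)\coloneqq L_N^{-S-X}\,\mathbb E\,g(M),
 \qquad M_k\coloneqq t_kL_k+(1-t_k)L_{k+1}.
\end{equation}
When $L$ stays in a compact subset of $\mathbb R_{>0}^N$, the point $M$ stays
in a compact subset of $\mathbb R_{>0}^{N-1}$. So we may differentiate under
the expectation, and $\Lambda_Xg$ is smooth on $\mathbb R_{>0}^N$.

\begin{proposition}\label{prop:average}
Let $\varphi_1=L_1^{-S-X_1}$ and $\varphi_N=\Lambda_{X_N}\varphi_{N-1}$. Then
$\varphi_N$ is smooth on $\mathbb R_{>0}^N$ and homogeneous of degree
$-\sum_{k=1}^N(S+X_k)$, and
\begin{equation}\label{eq:gauge}
 \mathfrak f_{X_1,\dots,X_N}=\rho\,\varphi_N,
 \qquad\rho\coloneqq(L_1\cdots L_N)^S.
\end{equation}
\end{proposition}

\begin{proof}
Smoothness and homogeneity follow from \eqref{eq:Lambda} by induction.
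Formula \eqref{eq:gauge} holds for $N=1$. The substitution $v=tz+(1-t)y$ gives
\begin{equation*}
 \mathcal A_{S,X}(y,v,z)\,\frac{dv}{v}=\Bigl(\frac zv\Bigr)^{S+X}p_X(t)\,dt.
\end{equation*}
Make this substitution for each $M_k$ in \eqref{eq:sW}, and use
\eqref{eq:gauge} for $N-1$. The powers of $M_k$ cancel, and the powers of the
$L_k$ combine into $(L_1\cdots L_{N-1})^SL_N^{-X_N}=\rho L_N^{-S-X_N}$. This
proves \eqref{eq:gauge} for distinct $L_k$, and the remaining cases follow by
continuity.
\end{proof}

\section{Deformed quantum Toda Hamiltonian}\label{sec:Toda}

\subsection{Nearest neighbor form}

Write $\partial_i=\partial/\partial L_i$, and let $\Theta=\sum_iL_i\partial_i$
be the Euler operator. Put $D_k=\partial_1+\dots+\partial_k$, with the
conventions $D_0=0$ and $L_{N+1}=0$. Define
\begin{align}
 G_N&\coloneqq\sum_{k=1}^N
 \bigl[L_k^2(D_k^2-D_{k-1}^2)+2SL_k(D_k+D_{k-1})\bigr]\label{eq:Gsites}\\
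 &\phantom{:}=\sum_{k=1}^N
 \bigl[(L_k^2-L_{k+1}^2)D_k^2+2S(L_k+L_{k+1})D_k\bigr].\label{eq:Ggaps}
\end{align}
The second expression comes from collecting the terms containing $D_k$ in the
first.

\begin{lemma}\label{lem:conj}
In the variables \eqref{eq:additive},
\begin{equation*}
 \rho^{-1}\mathscr H_1\rho=\Theta+NS,
 \qquad
 \rho^{-1}\mathscr H_2\rho=-\tfrac12\bigl(G_N+\Theta+NS^2\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
We have $\rho^{-1}\partial_{u_i}\rho=L_i\partial_i+S$, which gives the first
identity. Since $S^{-2(j-i)}e^{u_j-u_i}=L_j/L_i$, it also gives
\begin{align}
 -2\rho^{-1}\mathscr H_2\rho
 &=\sum_j(L_j\partial_j+S)^2
 +2\sum_{i<j}(L_j^2\partial_j+2SL_j)\,\partial_i\label{eq:spin}\\
 &=\Theta+NS^2+\sum_j\bigl[L_j^2\,\partial_j(\partial_j+2D_{j-1})
 +2SL_j(\partial_j+2D_{j-1})\bigr].\notag
\end{align}
The last sum is \eqref{eq:Gsites}, because $\partial_j=D_j-D_{j-1}$.
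\end{proof}

\subsection{Intertwining relation}

\begin{lemma}\label{lem:local}
For commuting variables $t,y,z,P,Q$, set
\begin{equation*}
 v=tz+(1-t)y,\qquad D=tP+(1-t)Q,\qquad W=zQ-yP,
\end{equation*}
and let $V(\xi)=\xi^2-2X\xi$. Then
\begin{equation}\label{eq:local}
\begin{split}
 (z^2-y^2)D^2+2S(z+y)D
 ={}&v^2(P^2-Q^2)+2Sv(P+Q)\\
 &+V(zQ)-V(yP)\\
 &+2\bigl[t(1-t)(z-y)(P-Q)+S+X-2St\bigr]W.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The terms linear in $(P,Q)$ agree because $(z+y)D-v(P+Q)=(1-2t)W$. It is
enough to compare the quadratic terms at three points. At $(P,Q)=(1,1)$ both
sides give $z^2-y^2$. At $(1,0)$ and $(0,1)$ the right-hand side gives,
respectively,
\begin{align*}
 t(z-y)\bigl[v+y-2(1-t)y\bigr]&=t^2(z^2-y^2),\\
 (1-t)(z-y)\bigl[z+v-2tz\bigr]&=(1-t)^2(z^2-y^2),
\end{align*}
and so does the left-hand side.
\end{proof}

\begin{proposition}\label{prop:intertwine}
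Let $N\ge2$, $|X|<S$, and $a=S+X$. For every smooth function $g$ on
$\mathbb R_{>0}^{N-1}$,
\begin{equation*}
 G_N\Lambda_Xg=\Lambda_X\bigl(G_{N-1}+a(a+1-2S)\bigr)g.
\end{equation*}
\end{proposition}

\begin{proof}
Let $P_k$ be the sum of the partial derivatives in the first $k$ arguments of
$g$, with $P_0=0$. Below, a polynomial in the $P_k$ is first applied to $g$,
and the result is then evaluated at $M$. Its coefficients, which involve $L$,
$M$, and $t$, thus act as scalars.

Moving $L_1,\dots,L_k$ at unit speed moves $M_1,\dots,M_{k-1}$ at unit speed
and, if $k<N$, moves $M_k$ at speed $t_k$. The other $M_j$ stay fixed. Hence
\begin{equation*}
 D_k[g(M)]=\bigl(t_kP_k+(1-t_k)P_{k-1}\bigr)g\quad(k<N),
 \qquad D_N[g(M)]=P_{N-1}g.
\end{equation*}
We apply the summands of \eqref{eq:Ggaps} to $L_N^{-a}g(M)$ and omit the
common factor $L_N^{-a}$ from the results. For $k<N$ we have $D_kL_N=0$, so
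the $k$-th summand gives the left-hand side of \eqref{eq:local}, applied to
$g$, with
\begin{equation*}
 (t,y,v,z,P,Q)=(t_k,L_{k+1},M_k,L_k,P_k,P_{k-1}).
\end{equation*}
Sum each of the three lines on the right of \eqref{eq:local} over $k<N$.
\begin{itemize}
\item The first line sums to $(G_{N-1}g)(M)$, by \eqref{eq:Gsites}.
\item The second line is $\bigl(V(L_kP_{k-1})-V(L_{k+1}P_k)\bigr)g$. It
telescopes to $-V(L_NP_{N-1})g$.
\item The third line has expectation zero for each $k$. Indeed, fix $L$ and
the other $t_j$, and regard $h=(Wg)(M)$ as a smooth function of
$t=t_k\in[0,1]$. Only $M_k$ depends on $t$, so $h'=(z-y)(P-Q)Wg$. The third
line is therefore twice $t(1-t)h'+(S+X-2St)h$, and
\begin{equation*}
 \int_0^1\bigl[t(1-t)h'+(S+X-2St)h\bigr]p_X(t)\,dt
 =\frac{t^{S+X}(1-t)^{S-X}h(t)}{\mathrm B(S+X,S-X)}\,\bigg|_{t=0}^{t=1}=0.
\end{equation*}
\end{itemize}
There remains the summand $k=N$. By the Leibniz rule and $2S-2a=-2X$,
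\begin{equation*}
 \bigl(L_N^2D_N^2+2SL_ND_N\bigr)\bigl[L_N^{-a}g(M)\bigr]
 =L_N^{-a}\bigl(V(L_NP_{N-1})+a(a+1-2S)\bigr)g.
\end{equation*}
The two terms containing $V$ cancel, and taking expectations gives the claim.
\end{proof}

\subsection{Eigenrelations}

\begin{theorem}[{\cite[Theorem 9.3]{MP}}]\label{thm:Toda}
Let $N\ge1$, $S>0$, and $|X_k|<S$ for all $k$. In the variables
\eqref{eq:additive}, the function $\mathfrak f=\mathfrak f_{X_1,\dots,X_N}$ is
smooth and satisfies
\begin{equation*}
 \mathscr H_1\mathfrak f=-(X_1+\dots+X_N)\,\mathfrak f,
 \qquad
 \mathscr H_2\mathfrak f=-\tfrac12(X_1^2+\dots+X_N^2)\,\mathfrak f.
\end{equation*}
\end{theorem}

\begin{proof}
Put $a_k=S+X_k$. By Proposition \ref{prop:average},
$\mathfrak f=\rho\varphi_N$ is smooth and
$\Theta\varphi_N=-\bigl(\sum_ka_k\bigr)\varphi_N$. With Lemma \ref{lem:conj},
this gives the first relation.

The operator $G_1=L_1^2\partial_1^2+2SL_1\partial_1$ multiplies
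$\varphi_1=L_1^{-a_1}$ by $a_1(a_1+1-2S)$. By
Proposition \ref{prop:intertwine} and induction, $G_N$ multiplies $\varphi_N$
by $\sum_ka_k(a_k+1-2S)$. Hence $G_N+\Theta+NS^2$ multiplies $\varphi_N$ by
\begin{equation*}
 \sum_{k=1}^N\bigl(a_k^2-2Sa_k+S^2\bigr)=\sum_{k=1}^NX_k^2,
\end{equation*}
and Lemma \ref{lem:conj} gives the second relation.
\end{proof}

\begin{remark}
The ordering of the $L_k$ was not used in this section. If $\mathfrak f$ is
extended by \eqref{eq:gauge}, the eigenrelations hold at every
$u\in\mathbb R^N$, including the walls of the Weyl chamber. The proof also
applies without change to complex $X_k$ with $|\operatorname{Re}X_k|<S$, with
$\mathbb E$ read as integration against the complex densities $p_X$.
\end{remark}

\begin{remark}\label{rmk:chain}
Here is the dictionary with \cite[Section 2]{BDM}. In terms of the
$\mathfrak{sl}_2$ generators $J_i^-=-\partial_i$, $J_i^0=L_i\partial_i+S$, and
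$J_i^+=L_i^2\partial_i+2SL_i$, formula \eqref{eq:spin} says that
\begin{equation*}
 \rho^{-1}\bigl(\mathscr H_2+\tfrac12\mathscr H_1^2\bigr)\rho
 =\sum_{i<j}\bigl(J_i^0J_j^0+J_i^-J_j^+\bigr).
\end{equation*}
Up to a sign and a reversal of the order of the sites, this is the second
integral of motion $\widehat d_2$ in \cite[(2.16)]{BDM}.
\end{remark}

\end{document}
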